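\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\title{A Short Proof of Yang--Mills Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\pB}{{\partial B^4}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\left\lVert{#1}\right\rVert}
\newcommand{\pair}[2]{\left\langle{#1},{#2}\right\rangle}

\begin{document}

\begin{abstract}
  Berchenko-Kogan showed that an $L^2_1$ connection over a compact four-manifold, if it has small energy on a ball, can be replaced on that ball by a Yang--Mills connection. Modulo $L^2_2$ gauge transformations, the replacement is continuous and is joined to the identity by an energy-monotone homotopy. We give a short proof of this theorem at the same borderline regularity and for an arbitrary metric. The replacement is found by a gauge-equivariant contraction based at the given connection, and it is glued in by one explicit gauge transformation. The proof uses no gauge fixing theorem, Uhlenbeck's included, no Hodge decomposition, and no patching of bundles.
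\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the Yang--Mills replacement theorem of Berchenko-Kogan \cite{bk}. Harmonic replacement, which goes back to Schwarz and Perron, lowers the energy of a function by exchanging its values on a ball for the solution of the Dirichlet problem. Jost \cite{j91} carried the method over to maps from surfaces, and Colding and Minicozzi \cite{cm08} showed that small energy on the ball is enough to make it work. The theorem of \cite{bk} is the counterpart for connections on a principal $G$-bundle over a compact four-manifold $X$, with $G$ compact. It says that a connection $B$ with small energy on a ball $B^4\subset X$ can be deformed, continuously in $B$ and without raising its energy or changing it outside the ball, to a connection that is Yang--Mills on the ball. We prove it as Theorem \ref{main}, and its version for compact families as Theorem \ref{family}. These are Theorems 3.13 and 3.14 of \cite{bk}.

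The connections in question are of class $L^2_1$, so the gauge transformations are of class $L^2_2$ and need not be continuous. The proof in \cite{bk}, the only one we know, meets this difficulty in three places. First, $B$ is made small by Uhlenbeck's gauge fixing theorem \cite{u82}, and the Coulomb representative must be shown to vary continuously with $B$. Second, the inverse function theorem solves only a projection of the Yang--Mills equations, and two more gauge fixing theorems, each proved by a continuity method, are needed to show that the solution is Yang--Mills. Third, the solution does not agree with $B$ in the normal direction along $\pB$. The glued connection is brought back to $L^2_1$ by gauge fixing on a cover of $X$ and patching, using a regularity lemma of Taubes \cite{t84}. Earlier treatments of the Dirichlet problem, by Marini \cite{m92} and Rivi\`ere \cite{r15}, use direct minimization and also rest on gauge fixing theorems.

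We organize the article as follows. Section \ref{prelim} contains the preliminaries, including the one elliptic estimate that the construction needs. In Section \ref{replacement} we build the replacement, first on the ball and then on $X$, and deduce the main results. Section \ref{variation} proves two supporting facts about the first variation of energy, and depends only on Section \ref{prelim}. Apart from standard Sobolev space theory and linear elliptic theory with smooth coefficients, everything we use is proved here.

We now describe the argument and its sources. We never make $B$ small. We write the replacement as $A=B+c$, where $c$ has no tangential component on $\pB$, and solve
\begin{equation*}
  d_A^*F_A+(\text{gauge term})=0
\end{equation*}
for $c$ by a contraction in a norm defined by $B$ itself. Equivariance and smooth dependence on $B$ then come with the solution. Adding a gauge term to restore ellipticity is the device of Zwanziger \cite{z81} and Donaldson \cite{d85} for the Yang--Mills flow, and the Coulomb condition relative to a given connection is standard \cite[Section 2.3]{dk90}. The contraction needs a Sobolev inequality that is uniform over all $B$ of small energy. Since the gauge term is ours to choose, we define it with the \emph{Euclidean} metric of the ball, whatever the metric of $X$ may be. The boundary term in the Weitzenb\"ock formula is then positive, and the inequality follows from one integration by parts. This inequality, Proposition \ref{gaffney}, is a four-dimensional version of the gauge-invariant Gaffney--Friedrichs inequality of Charalambous and Gross \cite[Section 2.3]{cg13}, who also exploit convexity of the boundary.

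Next, in Proposition \ref{gaugeterm}, we show that the gauge term vanishes. We test the equation against infinitesimal gauge transformations of smooth approximations to $A$, and the maximum principle keeps these bounded. Bounded solutions play a similar role in the work of Leinfelder and Simader \cite{ls81} on magnetic Schr\"odinger operators with $L^4$ potentials. The definition of a Yang--Mills connection in \cite{bk} also allows variations that move the boundary value within its gauge orbit, and Proposition \ref{boundary} treats these by harmonic extension. As in \cite{bk}, the homotopy is the segment from $A$ to $B$, and a convexity estimate in the spirit of \cite{cm08} makes the energy monotone along it.

Finally, in Lemma \ref{normal}, we remove the jump in the normal component with a gauge transformation $e^\xi$ of the ball, where $\xi$ vanishes on $\pB$ and has the jump as its normal derivative. Uhlenbeck uses such transformations to arrange her boundary condition \cite[Section 2]{u82}. They work at the borderline because the derivatives of the exponential map of a compact group are bounded.

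The gauge fixing theorems of \cite{bk}, its uniqueness theorem, and its comparison of configuration spaces are of independent interest. We neither use nor reprove them.

\section{Preliminaries}\label{prelim}

In Section \ref{connections} we fix notation and collect some facts about borderline gauge transformations. In Section \ref{estimate} we prove the elliptic estimate.

\subsection{Yang--Mills connections}\label{connections}

Let $G\subset U_N$ be a compact Lie group, viewed inside the space $M_N$ of complex $N\times N$ matrices, and fix an invariant inner product $\xi\cdot\eta$ on its Lie algebra $\mf g$. Let $P$ be a smooth principal $G$-bundle over a compact Riemannian $4$-manifold $X$. The energy of a connection is $\mc E(A)=\frac12\int_X\abs{F_A}^2$. We write $L^p_k$ for the Sobolev space with $k$ derivatives in $L^p$. In a local trivialization, an $L^p_k$ gauge transformation is an $L^p_k$ matrix-valued function $g$ with values in $G$ almost everywhere. It sends $A=d+a$ to $g(A)=d+b$, where
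\begin{equation}\label{action}
  b=gag^{-1}-(dg)g^{-1},\qquad\text{or equivalently}\qquad dg=ga-bg.
\end{equation}

Let $B^4\subset X$ be a smoothly embedded closed ball, and let $i\colon\pB\to B^4$ be the inclusion. We identify $B^4$ with the unit ball of $\mathbb R^4$ and trivialize $P$ over it. The ball now has two metrics, and we use them as follows.
\begin{itemize}
\item The norms $\norm{\cdot}_p$ of $L^p(B^4)$ and all Sobolev norms are Euclidean.
\item The symbols $\pair\cdot\cdot$ and $\norm\cdot$ denote the $L^2(B^4)$ inner product and norm, taken with the metric of $X$ on two-forms and with the Euclidean metric on functions. On pairs $(\omega,u)$ consisting of a two-form and a function, we use the direct sum.
\end{itemize}
Thus $\frac12\norm{F_A}^2$ is the energy of $A$ on the ball. Fix $\Lambda\ge1$ such that
\begin{equation}\label{distortion}
  \Lambda^{-1}\norm\omega_2\le\norm\omega\le\Lambda\norm\omega_2
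\end{equation}
for all $\mf g$-valued two-forms $\omega$. The letter $C$ denotes constants that depend only on $G$ and $\Lambda$.

\begin{definition}\label{ymdef}
  Following \cite{bk}, we call an $L^2_1$ connection $A$ \emph{Yang--Mills on $B^4$} if $\frac{d}{ds}\big\vert_{s=0}\norm{F_{A_s}}^2=0$ for every path $A_s$ of $L^2_1(B^4)$ connections with $A_0=A$ that is differentiable at $s=0$ and has $i^*A_s$ gauge equivalent to $i^*A$ for all $s$.
\end{definition}

Let $V$ be the space of $\mf g$-valued $L^2_1$ one-forms $v$ on $B^4$ with $i^*v=0$. Taking $A_s=A+sv$ shows that a Yang--Mills connection satisfies
\begin{equation}\label{ym}
  \pair{F_A}{d_Av}=0\qquad\text{for all }v\in V.
\end{equation}
We prove the converse in Proposition \ref{boundary}.

The next lemma is well known; compare \cite[Proposition 2.5 and Lemma 4.1]{bk}. Its first two parts are local and hold over $X$ as well as over $B^4$.

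\begin{lemma}\label{products}
  \leavevmode
  \begin{enumerate}
  \item For matrix-valued $h\in L^4_1\cap L^\infty$ and $f\in L^2_1$, we have
    \begin{equation*}
      \norm{hf}_{L^2_1}\le C\left(\norm h_\infty+\norm{dh}_4\right)\norm f_{L^2_1},
    \end{equation*}
    and the trace of $hf$ is the product of the traces. If $h_k\to h$ in $L^4_1$ with $\norm{h_k}_\infty$ bounded, and $f_k\to f$ in $L^2_1$, then $h_kf_k\to hf$ in $L^2_1$. The same holds for $fh$.
  \item An $L^4_1$ gauge transformation that sends one $L^2_1$ connection to another is in $L^2_2$.
  \item For $\xi\in L^2_2(B^4;\mf g)$, the gauge transformation $e^\xi$ is in $L^2_2$ and depends continuously on $\xi$. The map $(\xi,A)\mapsto e^\xi(A)$ is continuous from $L^2_2\times L^2_1$ to $L^2_1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use the embedding $L^2_1\hookrightarrow L^4$ and the following consequence of dominated convergence: if $h_k$ is uniformly bounded and converges in measure to $h$, and $f_k\to f$ in $L^2$, then $h_kf_k\to hf$ in $L^2$.

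  Applying these facts to $d(hf)=(dh)f+h\,df$ gives the bound and the convergence in (1). The statement about traces follows by approximating $h$ and $f$ with smooth functions, keeping the approximations to $h$ uniformly bounded. For (2), part (1) shows that $dg=ga-bg$ is in $L^2_1$.

  For (3), the derivative of the exponential map is $\exp'(\xi)\eta=\int_0^1e^{s\xi}\eta e^{(1-s)\xi}\,ds$. Since $e^{s\xi}$ is unitary, $\exp'$ is bounded on $\mf g$, and differentiating once more shows that $\exp''$ is bounded too. The chain rule reads
  \begin{equation*}
    \partial_je^\xi=\exp'(\xi)\partial_j\xi,\qquad\partial_j\partial_le^\xi=\exp'(\xi)\partial_j\partial_l\xi+\exp''(\xi)(\partial_j\xi,\partial_l\xi).
  \end{equation*}
  By the two facts above, $\xi_k\to\xi$ in $L^2_2$ implies $e^{\pm\xi_k}\to e^{\pm\xi}$ in $L^2_2$. Now apply (1) to \eqref{action}.
\end{proof}

In particular, conjugation by $g\in L^2_2(B^4;G)$ maps $V$ onto itself, so \eqref{ym} is gauge invariant. Part (1) also shows that $d_A\eta\in L^2_1$ when $A\in L^2_1$ and $\eta\in L^2_2\cap L^\infty(B^4;\mf g)$. For such $A$ and $\eta$ we have
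\begin{equation}\label{noether}
  \pair{F_A}{d_Ad_A\eta}=\pair{F_A}{[F_A,\eta]}=0,
\end{equation}
because $\ad\eta$ is skew at each point.

\subsection{A gauge-invariant Sobolev inequality}\label{estimate}

For $A=d+a$ and $v=\sum v_j\,dx_j$, write $\nabla_j=\partial_j+[a_j,\cdot\,]$, and let $\nabla_Av$ be the array $(\nabla_jv_l)$. Define
\begin{equation*}
  \delta_Av=-\sum_j\nabla_jv_j,\qquad D_Av=(d_Av,\delta_Av).
\end{equation*}
Thus $\delta_A$ is the formal adjoint of $d_A$ for the Euclidean metric. The operator $D_A$ is gauge equivariant, and it depends on the connection through the formula
\begin{equation}\label{shift}
  D_{A+c}v=D_Av+\{c,v\},\qquad\{c,v\}=\Bigl([c\wedge v],-\sum_j[c_j,v_j]\Bigr).
\end{equation}
Note that $\norm{\{c,v\}}\le C\norm c_4\norm v_4$.

\begin{proposition}\label{gaffney}
  There are constants $\epsilon_0,C_0>0$, depending only on $G$ and $\Lambda$, such that every $L^2_1(B^4)$ connection $A$ with $\norm{F_A}<\epsilon_0$ satisfies
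  \begin{equation*}
    \norm{\nabla_Av}_2^2+\norm v_4^2\le C_0\norm{D_Av}^2\qquad\text{for all }v\in V.
  \end{equation*}
\end{proposition}

\begin{proof}
  Suppose first that $A$ and $v\in V$ are smooth. Define a vector field by
  \begin{equation*}
    Y_j=\sum_l\left(v_j\cdot\nabla_lv_l-v_l\cdot\nabla_lv_j\right).
  \end{equation*}
  With Euclidean pointwise norms, we have $\abs{d_Av}^2=\abs{\nabla_Av}^2-\sum_{j,l}\nabla_jv_l\cdot\nabla_lv_j$. Since $[\nabla_j,\nabla_l]=\ad F_{jl}$, it follows that
  \begin{equation*}
    \abs{d_Av}^2+\abs{\delta_Av}^2=\abs{\nabla_Av}^2+\diver Y-\sum_{j,l}v_j\cdot[F_{jl},v_l].
  \end{equation*}
  We compute the outward component of $Y$ at a point of $\pB$, which after a rotation is $(0,0,0,1)$. The condition $i^*v=0$ says that $v_j=x_j\phi$ along $\pB$, where $\phi=\sum x_lv_l$. For $j\le3$ the direction $\partial_j$ is tangent to $\pB$ at our point, so there $v_j=0$ and $\nabla_jv_j=\phi=v_4$. Hence $Y_4=\sum_{j\le3}v_4\cdot\nabla_jv_j=3\abs v^2$. Integrating over the ball and using \eqref{distortion}, we get
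  \begin{equation*}
    \norm{\nabla_Av}_2^2+3\int_\pB\abs v^2\le C\norm{D_Av}^2+C\norm{F_A}\norm v_4^2.
  \end{equation*}
  The Sobolev inequality $\norm f_4^2\le C\bigl(\norm{df}_2^2+\int_\pB f^2\bigr)$ for $f=\abs v$, together with Kato's inequality $\bigl\lvert d\abs v\bigr\rvert\le\abs{\nabla_Av}$, bounds $\norm v_4^2$ by a multiple of the left side. Therefore
  \begin{equation}\label{preabsorb}
    \norm{\nabla_Av}_2^2+\norm v_4^2\le C\norm{D_Av}^2+C\norm{F_A}\norm v_4^2.
  \end{equation}

  Smooth forms are dense in $V$, because each $v\in V$ is the sum of $\phi\sum x_j\,dx_j$, with $\phi\in L^2_1$ as above, and a form with zero trace. Both sides of \eqref{preabsorb} are continuous in $(A,v)\in L^2_1\times V$, so it holds for all such pairs. When $\norm{F_A}$ is small, the last term can be absorbed on the left.
\end{proof}

For a connection $B=d+b$ with $\norm{F_B}<\epsilon_0$, set $\norm v_B=\norm{D_Bv}$. Since $\norm{\nabla v}_2\le\norm{\nabla_Bv}_2+C\norm b_4\norm v_4$, this is a Hilbert norm on $V$ equivalent to the $L^2_1$ norm. The constants in the equivalence depend on $b$, but we will not need to control them. What matters is that Proposition \ref{gaffney} gives a constant $K>0$, depending only on $G$ and $\Lambda$, such that
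\begin{equation}\label{K}
  \norm{[c\wedge v]}\le\norm{\{c,v\}}\le K\norm c_B\norm v_B\qquad\text{for all }c,v\in V.
\end{equation}
For the rest of the article, $\epsilon$ is any positive number with
\begin{equation}\label{eps}
  4\epsilon\le\epsilon_0\qquad\text{and}\qquad K\epsilon\le\tfrac1{20}.
\end{equation}

\section{Yang--Mills Replacement}\label{replacement}

In Section \ref{dirichlet} we solve the Dirichlet problem on the ball, and in Section \ref{interpolation} we show that the energy is monotone along the segment from the solution to the original connection. In Section \ref{global} we correct the normal component on $\pB$. The main results follow in Section \ref{results}.

\subsection{The Dirichlet problem for small-energy connections}\label{dirichlet}

\begin{theorem}\label{local}
  To each $L^2_1(B^4)$ connection $B$ with $\norm{F_B}<\epsilon$ one can assign a form $c=c(B)\in V$, depending smoothly on $B$, such that
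  \begin{enumerate}
  \item $A=B+c$ is Yang--Mills on $B^4$,
  \item $\delta_Bc=0$ and $\norm c_B\le2\norm{F_B}$,
  \item $c(g(B))=g\,c(B)g^{-1}$ for all $g\in L^2_2(B^4;G)$, and
  \item $c=0$ if $B$ is Yang--Mills on $B^4$.
  \end{enumerate}
\end{theorem}

We first solve the Yang--Mills equations with a gauge term added.

\begin{proposition}\label{contraction}
  If $\norm{F_B}<\epsilon$, then there is exactly one $c\in V$ with $\norm c_B\le2\epsilon$ such that
  \begin{equation}\label{augmented}
    \pair{F_{B+c}}{d_{B+c}v}+\pair{\delta_Bc}{\delta_{B+c}v}=0\qquad\text{for all }v\in V.
  \end{equation}
  It satisfies $\norm c_B\le2\norm{F_B}$ and depends smoothly on $B\in L^2_1$.
\end{proposition}

\begin{proof}
  Put $\Phi(c)=(F_{B+c},\delta_Bc)=(F_B,0)+D_Bc+\frac12([c\wedge c],0)$. By \eqref{K} and \eqref{eps},
  \begin{equation}\label{Phi}
    \norm{F_{B+c}}\le\norm{\Phi(c)}\le\epsilon+2\epsilon+2K\epsilon^2<4\epsilon\qquad\text{when }\norm c_B\le2\epsilon.
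  \end{equation}
  By \eqref{shift}, equation \eqref{augmented} says that the functional $\mc N(B,c)\in V^*$ given by
  \begin{equation*}
    \mc N(B,c)v=\pair{\Phi(c)}{D_Bv+\{c,v\}}
  \end{equation*}
  vanishes. The derivative of this expression with respect to $c$, in the direction $w$, is
  \begin{equation*}
    \pair{D_Bw+([c\wedge w],0)}{D_Bv+\{c,v\}}+\pair{\Phi(c)}{\{w,v\}}.
  \end{equation*}
  When $\norm c_B\le2\epsilon$, it differs from $\pair{D_Bw}{D_Bv}$ by at most
  \begin{equation*}
    \left(2K\epsilon+2K\epsilon+4K^2\epsilon^2+4K\epsilon\right)\norm w_B\norm v_B\le\tfrac12\norm w_B\norm v_B.
  \end{equation*}
  Let $R\colon V\to V^*$ be the Riesz isomorphism of the norm $\norm\cdot_B$. We have shown that the derivative of $T(c)=c-R^{-1}\mc N(B,c)$ has norm at most $\frac12$ on the ball $\norm c_B\le2\epsilon$. Also $\norm{T(0)}_B\le\norm{F_B}<\epsilon$. So $T$ is a contraction of this ball into itself, and its unique fixed point satisfies $\norm c_B\le\norm{F_B}+\frac12\norm c_B$.

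  The map $\mc N\colon L^2_1\times V\to V^*$ is a continuous polynomial, and its derivative with respect to $c$ is invertible at the solution by the bound above. The implicit function theorem gives solutions $c'$ for all nearby $B'$, depending smoothly on $B'$. The strict inequality $\norm{D_Bc}<2\epsilon$ persists for $(B',c')$ near $(B,c)$, so $c'$ is the unique solution attached to $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
  Let $c(B)$ be the form given by Proposition \ref{contraction}. Equation \eqref{augmented} and the norm $\norm c_B$ are unchanged when we replace $B$, $c$, and $v$ by $g(B)$, $gcg^{-1}$, and $gvg^{-1}$, so uniqueness gives (3). If $B$ is Yang--Mills, then $c=0$ solves \eqref{augmented}, which gives (4).

  By \eqref{Phi}, the connection $A=B+c$ has $\norm{F_A}<\epsilon_0$. Proposition \ref{gaugeterm}, applied with $u=\delta_Bc$, shows that $\delta_Bc=0$, which completes (2). Equation \eqref{augmented} now reduces to \eqref{ym}, and (1) follows from Proposition \ref{boundary}.
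\end{proof}

\subsection{Linear interpolation}\label{interpolation}

\begin{theorem}\label{monotone}
  Let $B$ and $A=B+c$ be as in Theorem \ref{local}, and let $B_t=B+(1-t)c$, so that $B_0=A$ and $B_1=B$. Then
  \begin{equation}\label{gain}
    \norm{F_{B_t}}^2-\norm{F_{B_s}}^2\ge\tfrac12(t^2-s^2)\norm c_B^2\qquad\text{for }0\le s\le t\le1.
  \end{equation}
  In particular,
  \begin{equation}\label{convexity}
    \norm{\nabla_B(B-A)}_2^2+\norm{B-A}_4^2\le2C_0\left(\norm{F_B}^2-\norm{F_A}^2\right).
  \end{equation}
\end{theorem}

\begin{proof}
  Let $e(t)=\frac12\norm{F_{B_t}}^2$. By \eqref{ym}, we have $e'(0)=-\pair{F_A}{d_Ac}=0$. Since $\delta_Bc=0$, we have $\norm{d_Bc}=\norm c_B$, so \eqref{K} gives $\norm{d_{B_t}c}\ge(1-2K\epsilon)\norm c_B$. By \eqref{Phi}, we also have $\norm{F_{B_t}}<4\epsilon$. Hence
  \begin{equation*}
    e''(t)=\norm{d_{B_t}c}^2+\pair{F_{B_t}}{[c\wedge c]}\ge\left((1-2K\epsilon)^2-4K\epsilon\right)\norm c_B^2\ge\tfrac12\norm c_B^2.
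  \end{equation*}
  Thus $e'(t)\ge\frac t2\norm c_B^2$, and integrating gives \eqref{gain}. For \eqref{convexity}, take $s=0$ and $t=1$ and apply Proposition \ref{gaffney}.
\end{proof}

Inequality \eqref{convexity} is gauge invariant. In any gauge where $\norm b_4\le1$, it bounds $\norm{B-A}_{L^2_1}^2$ by a constant times the drop in energy.

\subsection{Matching the normal component}\label{global}

A form $c\in V$ may have a nonzero normal component on $\pB$, in which case its extension by zero is not in $L^2_1(X)$. The following lemma removes this component. In it, ``zero trace'' refers to all components of a form, tangential and normal.

\begin{lemma}\label{normal}
  There is a bounded linear map $c\mapsto\xi_c$ from $V$ to $L^2_2(B^4;\mf g)$ such that $e^{\xi_c}-1$ and $e^{\xi_c}(B+c)-B$ have zero trace on $\pB$ for every $c\in V$ and every $L^2_1$ connection $B$.
\end{lemma}

\begin{proof}
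  By the trace theorem \cite[Chapter 1]{lm72}, the map $\xi\mapsto(\xi,\partial_r\xi)\vert_\pB$ from $L^2_2(B^4)$ to $L^2_{3/2}(\pB)\times L^2_{1/2}(\pB)$ has a bounded linear right inverse. Let $\xi_c$ be the image of $(0,c(\partial_r)\vert_\pB)$ under it. The forms $d\xi_c$ and $c$ have the same trace, since their normal components agree and their tangential components vanish.

  If $\xi$ is smooth and vanishes on $\pB$, then $e^\xi=1$ and $de^\xi=d\xi$ at the points of $\pB$. By \eqref{action}, the connections $e^\xi(A)$ and $A-d\xi$ then have the same trace for every $L^2_1$ connection $A$. Such $\xi$ are dense among the $L^2_2$ functions with zero trace. So by Lemma \ref{products}(3), both $e^\xi-1$ and $e^\xi(A)-(A-d\xi)$ have zero trace for every $\xi\in L^2_2$ with zero trace. Take $\xi=\xi_c$ and $A=B+c$.
\end{proof}

\subsection{The main results}\label{results}

Let $\mc C$ be the quotient of the space of $L^2_1(X)$ connections on $P$ by the group of $L^2_2(X)$ gauge transformations. Let $\mc C_{\epsilon,B^4}$ be the open subset of classes $[B]$ with $\norm{F_B}_{L^2(B^4)}<\epsilon$, the norm being that of the metric of $X$.

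\begin{theorem}\label{main}
  Let $G$ be a compact Lie group, $P$ a smooth principal $G$-bundle over a compact Riemannian $4$-manifold $X$, and $B^4\subset X$ a smooth $4$-ball. For all sufficiently small $\epsilon$, namely those satisfying \eqref{eps}, there is a homotopy $h_t\colon\mc C_{\epsilon,B^4}\to\mc C_{\epsilon,B^4}$, jointly continuous for $0\le t\le1$, with these properties.
  \begin{enumerate}
  \item $h_1=\Id$, and $r=h_0$ sends every class to a class that is Yang--Mills on $B^4$.
  \item For all $t$, the class $h_t([B])$ has a representative equal to $B$ outside $B^4$.
  \item The energy of $h_t([B])$ is nondecreasing in $t$. In particular, $\mc E(r([B]))\le\mc E([B])$.
  \end{enumerate}
  Moreover, if $B$ is Yang--Mills on $B^4$, then $h_t([B])=[B]$ for all $t$. Otherwise the energy in (3) is strictly increasing.
\end{theorem}

\begin{proof}
  Let $\mc A_\epsilon$ be the set of $L^2_1(X)$ connections $B$ with $\norm{F_B}<\epsilon$. For $B\in\mc A_\epsilon$, let $c=c(B\vert_{B^4})$, and define
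  \begin{equation*}
    B_t=B+(1-t)c,\qquad k_t=e^{(1-t)\xi_c},\qquad H_t(B)=k_t(B_t),
  \end{equation*}
  where $c$ is extended by zero and $k_t$ by the identity outside $B^4$. Apply Lemma \ref{normal} to $(1-t)c$. It shows that $k_t$ is an $L^4_1(X)$ gauge transformation, and that $H_t(B)-B$ is the extension by zero of an $L^2_1(B^4)$ form with zero trace. Extension by zero is bounded into $L^2_1(X)$ on such forms. So $H_t(B)$ is an $L^2_1(X)$ connection, and it is continuous in $(B,t)$ by Theorem \ref{local} and Lemma \ref{products}(3).

  By construction, $H_1(B)=B$, and $H_t(B)=B$ outside the ball. On the ball, $H_t(B)$ is the image of $B_t$ under an $L^2_2(B^4)$ gauge transformation. Hence $H_0(B)$ satisfies \eqref{ym}, and is Yang--Mills on $B^4$ by Proposition \ref{boundary}. By Theorem \ref{monotone}, the energy of $H_t(B)$ on the ball is nondecreasing in $t$, and strictly increasing unless $c=0$. In particular, $H_t(B)\in\mc A_\epsilon$. By Theorem \ref{local}, we have $c=0$ exactly when $B$ is Yang--Mills on $B^4$, and in that case $H_t(B)=B$.

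  It remains to pass to the quotient. Suppose that $B'=g(B)$ with $g\in L^2_2(X)$, and let $B'_t$ and $k'_t$ be constructed from $B'$. By Theorem \ref{local}(3), we have $B'_t=g(B_t)$ almost everywhere on $X$. So the $L^4_1(X)$ gauge transformation $k'_tgk_t^{-1}$ sends $H_t(B)$ to $H_t(B')$, and by Lemma \ref{products}(2) it is in $L^2_2(X)$. Thus $h_t([B])=[H_t(B)]$ is well defined. Each gauge transformation acts as a homeomorphism, so the projection $\mc A_\epsilon\times[0,1]\to\mc C_{\epsilon,B^4}\times[0,1]$ is open and is therefore a quotient map. The continuity of $h$ now follows from that of $H$.
\end{proof}

Because $\epsilon$ depends on the ball only through $\Lambda$, the version for families follows by shrinking the ball.

\begin{theorem}\label{family}
  Let $\mc K\subset\mc C$ be compact, and let $x\in X$. Then there are a ball $B^4\subset X$ containing $x$ and a homotopy $h_t\colon\mc K\to\mc C$ such that $h_1$ is the inclusion, every class in $h_0(\mc K)$ is Yang--Mills on $B^4$, and properties (2) and (3) of Theorem \ref{main} hold.
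\end{theorem}

\begin{proof}
  In a coordinate chart, take a closed round ball containing $x$, and let $B^4_\rho$, for $0<\rho\le1$, be its dilates about $x$. Identify each of them with the unit ball by a similarity. In dimension four, similarities preserve the $L^2$ norm of two-forms, so a single $\Lambda$, and hence a single $\epsilon$, serves for all $\rho$. The open sets $\mc C_{\epsilon,B^4_\rho}$ increase as $\rho\to0$ and cover $\mc C$, so one of them contains $\mc K$. Apply Theorem \ref{main} to that ball.
\end{proof}

\section{Gauge directions in the first variation}\label{variation}

This section proves the two propositions used in Theorem \ref{local}. Both come from the identity \eqref{noether}, which says that the first variation of energy vanishes along $d_A\eta$ when $\eta$ is \emph{bounded}. Since $L^2_2$ functions need not be bounded, in each case we obtain a suitable $\eta$ from the maximum principle.

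\subsection{The gauge term}

\begin{proposition}\label{gaugeterm}
  Let $A$ be an $L^2_1(B^4)$ connection with $\norm{F_A}<\epsilon_0$, and let $u\in L^2(B^4;\mf g)$. If
  \begin{equation*}
    \pair{(F_A,u)}{D_Av}=0\qquad\text{for all }v\in V,
  \end{equation*}
  then $u=0$.
\end{proposition}

\begin{proof}
  It suffices to show that $\pair uf=0$ for every smooth $f\colon B^4\to\mf g$ with $\abs f\le1$. Choose smooth connections $A_k\to A$ in $L^2_1$ with $\norm{F_{A_k}}<\epsilon_0$. Let $\eta_k$ solve the Dirichlet problem
  \begin{equation*}
    \delta_{A_k}d_{A_k}\eta_k=f,\qquad\eta_k\vert_\pB=0.
  \end{equation*}
  The operator is a positive connection Laplacian with smooth coefficients, so $\eta_k$ exists and is smooth up to the boundary.

  We claim that $\abs{\eta_k}\le\frac18$. With $\Delta=\sum\partial_j^2$, we have $\frac12\Delta\abs{\eta_k}^2=\abs{d_{A_k}\eta_k}^2-\eta_k\cdot f$. By Kato's inequality, $\Delta\abs{\eta_k}\ge-\abs f\ge-1$ on the open set where $\eta_k\ne0$. So $\abs{\eta_k}+\frac18\abs x^2$ is subharmonic on this set. It is at most $\frac18$ on the boundary of the set, where $\eta_k=0$, and the claim follows.

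  The form $v_k=d_{A_k}\eta_k$ lies in $V$, because $\eta_k$ vanishes on $\pB$. By the claim,
  \begin{equation*}
    D_{A_k}v_k=([F_{A_k},\eta_k],f)
  \end{equation*}
  is bounded in $L^2$. By Proposition \ref{gaffney}, $v_k$ is bounded in $L^4$, so $D_Av_k-D_{A_k}v_k=\{A-A_k,v_k\}$ tends to zero in $L^2$. Also $F_{A_k}\to F_A$ in $L^2$. Using \eqref{noether} in the last step, we obtain
  \begin{equation*}
    0=\pair{(F_A,u)}{D_Av_k}=\pair{(F_{A_k},u)}{D_{A_k}v_k}+o(1)=\pair uf+o(1).\qedhere
  \end{equation*}
\end{proof}

\subsection{Variations of the boundary value}

Finally, we show that \eqref{ym} implies the condition of Definition \ref{ymdef}. No smallness is needed, and the gauge transformations of $\pB$ need not depend continuously on the parameter. We use two standard facts about harmonic extension from $\pB$ to $B^4$; see \cite{a75,t83}. It is bounded from $L^2_{3/2}(\pB)$ to $L^2_2(B^4)$. It is also bounded from the trace space $W^{3/4,4}(\pB)$ to $L^4_1(B^4)$, and hence, by Sobolev embedding, from $L^3_1(\pB)$ to $L^4_1(B^4)$.

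\begin{proposition}\label{boundary}
  An $L^2_1(B^4)$ connection $A=d+a$ that satisfies \eqref{ym} is Yang--Mills on $B^4$.
\end{proposition}

\begin{proof}
  Let $\pi\colon M_N\to\mf g$ be the orthogonal projection for the inner product $\operatorname{Re}\tr(yz^*)$. It commutes with $\ad\mf g$, and hence with $d_A$. Define a bounded real-linear functional on \emph{matrix-valued} $L^2_1$ one-forms by $\ell(v)=\pair{F_A}{d_A\pi v}$. By \eqref{ym} and \eqref{noether},
  \begin{equation}\label{ell}
    \ell(v)=0\ \text{ if }i^*v=0,\qquad\ell(d_Ah)=0\ \text{ if }h\in L^2_2\cap L^\infty(B^4;M_N).
  \end{equation}
  Let $A_s=d+a_s$ be a path as in Definition \ref{ymdef}, with derivative $w$ at $s=0$. We must show that $\ell(w)=0$.

  Write $\alpha=i^*a$ and $\alpha_s=i^*a_s$. By hypothesis there are maps $g_s\colon\pB\to G$ with $dg_s=g_s\alpha-\alpha_sg_s$. As $s\to0$, we have $\alpha_s\to\alpha$ in $L^2_{1/2}(\pB)\subset L^3(\pB)$, so the $g_s$ are bounded in $L^3_1(\pB)$. Choose nonzero $s_k\to0$ such that $g_{s_k}$ converges almost everywhere and weakly in $L^3_1$ to a map $g\colon\pB\to G$. Then $dg=g\alpha-\alpha g$, that is, $g$ fixes $i^*A$. The maps $\gamma_k=g_{s_k}g^{-1}$ are therefore bounded in $L^3_1$, converge to $1$ almost everywhere, and satisfy
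  \begin{equation}\label{gamma}
    d\gamma_k=\gamma_k\alpha-\alpha_{s_k}\gamma_k.
  \end{equation}

  Let $h_k\colon B^4\to M_N$ be the harmonic extension of $\gamma_k$. The $h_k$ are bounded in $L^4_1$, are uniformly bounded by the maximum principle, and converge to $1$ at every interior point by the Poisson formula. By Lemma \ref{products}(1), the right side of \eqref{gamma} is the restriction of the $L^2_1$ form $h_ka-a_{s_k}h_k$. So $\gamma_k\in L^2_{3/2}(\pB)$, and hence $h_k\in L^2_2(B^4)$. We can now rewrite \eqref{gamma} as
  \begin{equation*}
    i^*\bigl(d_Ah_k+(a_{s_k}-a)h_k\bigr)=0.
  \end{equation*}
  By \eqref{ell}, the forms $w_k=s_k^{-1}(a_{s_k}-a)h_k$ satisfy $\ell(w_k)=0$. They are bounded in $L^2_1$ by Lemma \ref{products}(1), and they converge to $w$ in $L^2$ by dominated convergence. So they converge to $w$ weakly in $L^2_1$, and $\ell(w)=0$.
\end{proof}

\end{document}
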